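\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bbD}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\id}{id}

\title[A short proof of cellularity]{A short proof of cellularity for endomorphism algebras of tilting objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy and Thiel, extending work of Andersen, Stroppel, and Tubbenhauer, proved that the endomorphism algebra of a tilting object in a standard category has a standard basis, which can be chosen cellular if there is a standard duality. We give a short, self-contained proof. It rests on the observation that the lifts chosen in the construction, however they are chosen, cut out a standard filtration. The basis theorem then follows from the left exactness of $\Hom$, and the multiplication rules follow by applying the basis theorem to a subobject.
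\end{abstract}

\maketitle

\section{Introduction}

Many of the cellular algebras of Graham and Lehrer \cite{GL} occur as endomorphism algebras of tilting modules. For quantum groups, Andersen, Stroppel, and Tubbenhauer \cite{AST} explained this by a uniform construction. Given a tilting module $T$, one takes bases of $\Hom(T,\nabla(\lambda))$ and $\Hom(\Delta(\lambda),T)$, lifts their elements to morphisms $T \to T(\lambda)$ and $T(\lambda) \to T$, and composes. Here $T(\lambda)$ is the indecomposable tilting module of highest weight $\lambda$. The heart of the matter is the \emph{basis theorem}: for every choice of bases and lifts, the composites form a basis of $\End(T)$.

Bellamy and Thiel \cite{BT} carried this over to what they call standard categories. These need not have weight spaces or enough injectives, and their posets of weights are arbitrary. Without a duality, the outcome is a standard basis in the sense of Du and Rui \cite{DR}. The purpose of this paper is to give a simpler proof of their main theorem (the precise statements are Theorems \ref{thm:standard} and \ref{thm:cellular}).

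\begin{thm*}[Bellamy--Thiel]
Let $T$ be a tilting object of a standard category $\cC$.
\begin{enumerate}
\item For every choice of bases and lifts, the composites $T \to T(\lambda) \to T$ form a standard basis of $\End_{\cC}(T)$.
\item Suppose that $\cC$ has a standard duality. Choose the morphisms $T(\lambda) \to T$ freely, and take their duals as the morphisms $T \to T(\lambda)$. Then this basis is cellular for the anti-involution induced by the duality.
\end{enumerate}
\end{thm*}

The proofs of the basis theorem in \cite[\S3]{AST} and \cite[\S3.2]{BT} have three stages. One first fixes a filtration and proves the theorem for choices adapted to it. One then analyzes a filtration of the Hom-space, defined by weight spaces in \cite{AST} and by composition multiplicities of images in \cite{BT}. Finally, two changes of basis give the result for arbitrary choices. Andersen \cite{And} builds on the first of these proofs.

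The most direct earlier proof that we know is that of Brundan and Stroppel \cite[Theorem 4.43]{BS}. It handles arbitrary choices by removing a maximal weight. To do so it passes to a Serre subcategory, and it draws on their structure theory for truncations of filtered objects. (It also covers stratified categories, which we do not consider.) For quasi-hereditary algebras, cellularity can alternatively be deduced from Ringel duality; see \cite[\S1]{AST} and \cite[\S7.2]{Cruz}.

Our approach is to let the choices produce the filtration. A chosen lift $M \to T(\lambda)$ with $\lambda$ \emph{minimal} is automatically an epimorphism onto the subobject $\Delta(\lambda)$ of $T(\lambda)$, and the other lifts restrict to a complete system of lifts for its kernel (Lemma \ref{lem:key}). This has three consequences.
\begin{enumerate}
\item Every choice is adapted to some filtration. So a single induction proves the basis theorem, with no change of basis and no dimension count.
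\item The induction needs only that the lifts exist, and not that the objects are known to be filtered. The basis theorem can therefore be applied directly to a truncation of $T$. This gives the multiplication rules without any theory of truncated filtrations.
\item Direct summands of tilting objects are seen to be tilting, with no need for Donkin's Ext-criterion. In particular, the vanishing of $\Ext^2$ assumed in \cite{BT} is never used.
\end{enumerate}
Beyond the Jordan--H\"older theorem, we use only the six-term exact sequences for $\Hom$ and Yoneda $\Ext^1$, which hold in any abelian category \cite[Chapter VII]{Mit}.

\subsection*{Attribution}
The construction is that of \cite{AST}, and the axioms are those of \cite{BT}, where the filtration of Hom-spaces by composition factors of images also appears. Splitting off a factor of minimal weight is the idea behind Donkin's criterion for good filtrations; see \cite{Don}, \cite[II.4.16]{Jan}, and \cite[\S2.3]{BT}. Our inductive step is modeled on the one for adapted choices in \cite[Proposition 3.3]{AST}. What we call a $\nabla$-frame is essentially a ``section of the $\nabla$-flag'' of Riche and Williamson \cite[\S2.3]{RW}, who also consider truncations of such sections. The closing computations in Sections \ref{sec:standard} and \ref{sec:duality} are the usual ones from \cite{AST,And,BT}. Our contribution is Lemma \ref{lem:key} and the way in which it replaces the rest of the argument.

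\section{Standard categories}\label{sec:categories}

We list the axioms that we need and draw a few immediate conclusions. Throughout, $K$ is a field, and $\Hom$, $\End$, and $\Ext^1$ are taken in $\cC$.

\subsection{Simple objects and (co)standard objects}

\begin{ass}\label{ass:finite}
The category $\cC$ is essentially small, $K$-linear, and abelian. Its objects have finite length and its Hom-spaces have finite dimension. Its simple objects $L(\lambda)$ are indexed, up to isomorphism, by a poset $\Lambda$.
\end{ass}

Let $\cC_{<\lambda}$ be the full subcategory of objects all of whose composition factors $L(\mu)$ satisfy $\mu<\lambda$. It is closed under subobjects, quotients, and finite direct sums. An object has \emph{highest weight} $\lambda$ if $L(\lambda)$ occurs in it exactly once and every other composition factor $L(\mu)$ has $\mu<\lambda$.

\begin{ass}\label{ass:ext}
For each $\lambda \in \Lambda$ we are given objects $\Delta(\lambda)$ and $\nabla(\lambda)$ of highest weight $\lambda$. The head of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$ are isomorphic to $L(\lambda)$, and for all $\lambda,\mu \in \Lambda$ we have
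\[
\dim_K \Hom(\Delta(\lambda),\nabla(\mu)) = \delta_{\lambda\mu}, \qquad \Ext^1(\Delta(\lambda),\nabla(\mu)) = 0 .
\]
\end{ass}

Thus $L(\lambda)$ is a composition factor of every non-zero quotient of $\Delta(\lambda)$ and of every non-zero subobject of $\nabla(\lambda)$. Moreover, every proper subobject of $\Delta(\lambda)$ is contained in the radical, and so lies in $\cC_{<\lambda}$.

\subsection{Tilting objects}

A \emph{standard filtration} is a finite filtration with subquotients of the form $\Delta(\lambda)$, and a \emph{costandard filtration} is one with subquotients of the form $\nabla(\lambda)$. We write $\cC^\Delta$ and $\cC^\nabla$ for the classes of objects having such filtrations. The objects in both classes are called \emph{tilting}.

\begin{ass}\label{ass:tilting}
For each $\lambda \in \Lambda$ we are given a tilting object $T(\lambda)$ of highest weight $\lambda$, a monomorphism $\iota^\lambda \colon \Delta(\lambda) \to T(\lambda)$, and an epimorphism $\pi^\lambda \colon T(\lambda) \to \nabla(\lambda)$.
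\end{ass}

A \emph{standard category} in the sense of \cite{BT} satisfies these three assumptions and two more: the groups $\Ext^2(\Delta(\lambda),\nabla(\mu))$ vanish, and the $T(\lambda)$ are precisely the indecomposable tilting objects. We will not need the last two conditions. From now on, $\cC$ is any category satisfying Assumptions \ref{ass:finite}, \ref{ass:ext}, and \ref{ass:tilting}. These assumptions pass to $\cC^{\mathrm{op}}$, with $\Delta$ and $\iota$ exchanged for $\nabla$ and $\pi$, so we may argue by duality.

\begin{lem}\label{lem:basic}
Let $\lambda \in \Lambda$ and put $c^\lambda = \pi^\lambda \iota^\lambda$.
\begin{enumerate}
\item The objects $\Coker \iota^\lambda$ and $\Ker \pi^\lambda$ lie in $\cC_{<\lambda}$.
\item The morphism $c^\lambda$ is a basis of $\Hom(\Delta(\lambda),\nabla(\lambda))$.
\item If $p \colon M \to \Delta(\lambda)$ satisfies $c^\lambda p \neq 0$, then $p$ is an epimorphism.
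\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because $\Delta(\lambda)$, $\nabla(\lambda)$, and $T(\lambda)$ all have highest weight $\lambda$. Consequently $\Delta(\lambda)$ does not embed in $\Ker \pi^\lambda$, so $c^\lambda \neq 0$, which gives (2). If $p$ is not an epimorphism, then its image lies in $\cC_{<\lambda}$, and hence so does the image of $c^\lambda p$. The latter is a subobject of $\nabla(\lambda)$, so it is zero. This proves (3).
\end{proof}

\section{The Andersen--Stroppel--Tubbenhauer construction}

\subsection{Basic construction}

It is convenient to have a name for a choice of bases together with their lifts.

\begin{defn}
Let $M$ and $N$ be arbitrary objects of $\cC$.
\begin{enumerate}
\item A \emph{$\Delta$-frame} of $M$ is a family of morphisms $\hat f_j^\lambda \colon M \to T(\lambda)$, for $\lambda \in \Lambda$ and $j \in \cJ^\lambda$, such that for each $\lambda$ the morphisms $f_j^\lambda = \pi^\lambda \hat f_j^\lambda$ form a basis of $\Hom(M,\nabla(\lambda))$.
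\item A \emph{$\nabla$-frame} of $N$ is a family of morphisms $\hat g_i^\lambda \colon T(\lambda) \to N$, for $\lambda \in \Lambda$ and $i \in \cI^\lambda$, such that for each $\lambda$ the morphisms $g_i^\lambda = \hat g_i^\lambda \iota^\lambda$ form a basis of $\Hom(\Delta(\lambda),N)$.
\end{enumerate}
\end{defn}

Frames are finite families. Indeed, $\cJ^\lambda$ is finite, and it is empty unless $L(\lambda)$ is a composition factor of $M$; likewise for $\cI^\lambda$ and $N$. Given both frames, we put
\[
c_{ij}^\lambda = \hat g_i^\lambda \hat f_j^\lambda \in \Hom(M,N) \qquad (\lambda \in \Lambda,\ i \in \cI^\lambda,\ j \in \cJ^\lambda).
\]
The next lemma shows that, for filtered objects, any choice of bases lifts to a frame.

\begin{lem}\label{lem:lift}
If $M \in \cC^\Delta$, then every morphism $M \to \nabla(\lambda)$ factors through $\pi^\lambda$. If $N \in \cC^\nabla$, then every morphism $\Delta(\lambda) \to N$ factors through $\iota^\lambda$.
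\end{lem}

\begin{proof}
The two claims are dual, so we prove the first. Since $T(\lambda) \in \cC^\nabla$, we have $\Ext^1(\Delta(\mu),T(\lambda)) = 0$ for all $\mu$. Hence the sequence
\[
\Hom(\Delta(\mu),T(\lambda)) \to \Hom(\Delta(\mu),\nabla(\lambda)) \to \Ext^1(\Delta(\mu),\Ker \pi^\lambda) \to 0
\]
is exact. Its first map is onto, because the target is either zero or spanned by $\pi^\lambda \iota^\lambda$. So $\Ext^1(\Delta(\mu),\Ker \pi^\lambda) = 0$ for all $\mu$. As $M \in \cC^\Delta$, this gives $\Ext^1(M,\Ker \pi^\lambda) = 0$, and the claim follows.
\end{proof}

\subsection{The basis theorem}

We state the theorem in terms of frames alone, with no mention of filtrations.

\begin{thm}\label{thm:basis}
Let $M$ be an object with a $\Delta$-frame and $N$ an object with a $\nabla$-frame. Then the $c_{ij}^\lambda$ form a basis of $\Hom(M,N)$.
\end{thm}

The proof is an induction based on the following lemma.

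\begin{lem}\label{lem:key}
A $\Delta$-frame of a non-zero object $M$ is non-empty. Let $\hat f = \hat f_{j_0}^\lambda$ be a member whose weight $\lambda$ is minimal among the weights of all members. Then:
\begin{enumerate}
\item $\hat f = \iota^\lambda p$ for an epimorphism $p \colon M \to \Delta(\lambda)$;
\item the other members restrict to a $\Delta$-frame of $\Ker p$.
\end{enumerate}
\end{lem}

\begin{proof}
If $L(\mu)$ is a quotient of $M$, then $\Hom(M,\nabla(\mu)) \neq 0$, so $\cJ^\mu \neq \emptyset$. Hence the frame is non-empty and, by minimality of $\lambda$, no non-zero quotient of $M$ lies in $\cC_{<\lambda}$. The composite of $\hat f$ with $T(\lambda) \to \Coker \iota^\lambda$ therefore vanishes, by Lemma \ref{lem:basic}(1). So $\hat f = \iota^\lambda p$ for some $p$. Since $c^\lambda p = f_{j_0}^\lambda \neq 0$, Lemma \ref{lem:basic}(3) shows that $p$ is an epimorphism.

For every $\mu$, the vanishing of $\Ext^1(\Delta(\lambda),\nabla(\mu))$ gives an exact sequence
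\[
0 \to \Hom(\Delta(\lambda),\nabla(\mu)) \xrightarrow{\,-\circ p\,} \Hom(M,\nabla(\mu)) \to \Hom(\Ker p,\nabla(\mu)) \to 0 .
\]
The kernel of the restriction map is zero if $\mu \neq \lambda$, and is spanned by $c^\lambda p = f_{j_0}^\lambda$ if $\mu = \lambda$. In both cases the $f_j^\mu$ with $(\mu,j) \neq (\lambda,j_0)$ restrict to a basis of $\Hom(\Ker p,\nabla(\mu))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
We use induction on the length of $M$. If $M = 0$, the basis is empty, as required. Otherwise, take $\lambda$, $j_0$, and $p$ as in Lemma \ref{lem:key}, and consider the exact sequence
\[
0 \to \Hom(\Delta(\lambda),N) \xrightarrow{\,-\circ p\,} \Hom(M,N) \to \Hom(\Ker p,N) .
\]
The morphisms
\[
c_{ij_0}^\lambda = \hat g_i^\lambda \iota^\lambda p = g_i^\lambda p \qquad (i \in \cI^\lambda)
\]
form a basis of the kernel of the restriction map. The remaining $c_{ij}^\mu$ restrict to a basis of $\Hom(\Ker p,N)$, by Lemma \ref{lem:key}(2) and induction. Together, the two families form a basis of $\Hom(M,N)$.
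\end{proof}

We record two consequences. The first will give the multiplication rules, and the second is needed only for dualities.

\begin{cor}\label{cor:lower}
In the setting of Theorem \ref{thm:basis}, the $c_{ij}^\mu$ with $\mu<\lambda$ form a basis of the space of morphisms $M \to N$ whose image lies in $\cC_{<\lambda}$.
\end{cor}

\begin{proof}
Let $N'$ be the largest subobject of $N$ in $\cC_{<\lambda}$. It exists because $N$ has finite length and a sum of two such subobjects is again in $\cC_{<\lambda}$. The space in question is $\Hom(M,N')$.

If $\mu<\lambda$, then $\Delta(\mu)$ and $T(\mu)$ lie in $\cC_{<\lambda}$, so every morphism from either of them to $N$ lands in $N'$. If $\mu \not< \lambda$, then $L(\mu)$ is not a composition factor of $N'$, so $\Hom(\Delta(\mu),N') = 0$. Thus the $\hat g_i^\mu$ with $\mu<\lambda$ form a $\nabla$-frame of $N'$. Now apply Theorem \ref{thm:basis} to $M$ and $N'$.
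\end{proof}

\begin{cor}\label{cor:summand}
An object has a $\Delta$-frame if and only if it lies in $\cC^\Delta$, and a $\nabla$-frame if and only if it lies in $\cC^\nabla$. Direct summands of tilting objects are tilting.
\end{cor}

\begin{proof}
By duality we need only consider $\cC^\Delta$. Its objects have $\Delta$-frames by Lemma \ref{lem:lift}. The converse follows from Lemma \ref{lem:key} by induction on the length. Finally, $M$ has a $\Delta$-frame exactly when all the maps $\Hom(M,T(\lambda)) \to \Hom(M,\nabla(\lambda))$ are onto, and this condition is inherited by direct summands.
\end{proof}

\subsection{Standard bases}\label{sec:standard}

We recall the notions from \cite{DR} and \cite{GL}.

\begin{defn}
Let $E$ be a finite-dimensional $K$-algebra with a basis $(c_{ij}^\lambda)$, where $\lambda$ runs over a poset and $(i,j) \in \cI^\lambda \times \cJ^\lambda$. Write $E^{<\lambda}$ for the span of the $c_{ij}^\mu$ with $\mu<\lambda$. The basis is \emph{standard} if for all $\varphi \in E$ we have
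\begin{equation}\label{eq:standard}
\varphi\, c_{ij}^\lambda \equiv \sum_{k \in \cI^\lambda} r_k^\lambda(\varphi,i)\, c_{kj}^\lambda, \qquad
c_{ij}^\lambda\, \varphi \equiv \sum_{l \in \cJ^\lambda} s_l^\lambda(j,\varphi)\, c_{il}^\lambda \pmod{E^{<\lambda}},
\end{equation}
with scalars $r_k^\lambda(\varphi,i)$ not depending on $j$ and $s_l^\lambda(j,\varphi)$ not depending on $i$. A standard basis is \emph{cellular} for an algebra anti-involution $*$ of $E$ if $\cI^\lambda = \cJ^\lambda$ and $(c_{ij}^\lambda)^* = c_{ji}^\lambda$ for all $\lambda,i,j$.
\end{defn}

The poset can always be taken finite, by discarding those $\lambda$ for which $\cI^\lambda \times \cJ^\lambda$ is empty.

\begin{thm}\label{thm:standard}
Let $T$ be a tilting object. Then $T$ has a $\Delta$-frame and a $\nabla$-frame, and for any choice of these the $c_{ij}^\lambda$ form a standard basis of $E = \End(T)$.
\end{thm}

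\begin{proof}
The frames exist by Lemma \ref{lem:lift}, and the $c_{ij}^\lambda$ form a basis by Theorem \ref{thm:basis}. For $\varphi \in E$, define scalars by
\[
\varphi g_i^\lambda = \sum_k r_k^\lambda(\varphi,i)\, g_k^\lambda, \qquad f_j^\lambda \varphi = \sum_l s_l^\lambda(j,\varphi)\, f_l^\lambda ,
\]
and put
\[
u = \varphi \hat g_i^\lambda - \sum_k r_k^\lambda(\varphi,i)\, \hat g_k^\lambda, \qquad v = \hat f_j^\lambda \varphi - \sum_l s_l^\lambda(j,\varphi)\, \hat f_l^\lambda .
\]
Then $u \iota^\lambda = 0$ and $\pi^\lambda v = 0$, so $u$ factors through $\Coker \iota^\lambda$ and $v$ through $\Ker \pi^\lambda$. By Lemma \ref{lem:basic}(1), the images of $u \hat f_j^\lambda$ and $\hat g_i^\lambda v$ lie in $\cC_{<\lambda}$. By Corollary \ref{cor:lower}, both morphisms belong to $E^{<\lambda}$. These are the two congruences in \eqref{eq:standard}.
\end{proof}

\begin{rem}
The scalars in the proof are the matrix coefficients of $\varphi$ on $\Hom(\Delta(\lambda),T)$ and $\Hom(T,\nabla(\lambda))$. These spaces are therefore the left and right cell modules, as in \cite[\S4]{AST} and \cite[\S3.4]{BT}.
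\end{rem}

\subsection{Standard dualities and cellularity}\label{sec:duality}

We use the definitions of \cite[\S3.5]{BT}. A \emph{duality} is a contravariant $K$-linear functor $\bbD \colon \cC \to \cC$ together with a natural isomorphism $\xi \colon \id_{\cC} \to \bbD^2$ such that $\bbD(\xi_X)\, \xi_{\bbD(X)} = \id_{\bbD(X)}$ for all $X$. In particular, $\bbD$ is an anti-equivalence. An object $X$ is \emph{fixed} if there is an isomorphism $\Phi_X \colon \bbD(X) \to X$ with $\Phi_X\, \bbD(\Phi_X^{-1})\, \xi_X = \id_X$, or equivalently
\begin{equation}\label{eq:fixed}
\bbD(\Phi_X) = \xi_X \Phi_X .
\end{equation}

\begin{defn}
A duality $\bbD$ is \emph{standard} if $\bbD(\Delta(\lambda)) \simeq \nabla(\lambda)$ for all $\lambda$ and every indecomposable tilting object is fixed.
\end{defn}

Let $\bbD$ be a standard duality. A tilting object has finite length, so it is a finite direct sum of indecomposable objects. These are tilting by Corollary \ref{cor:summand}, and hence fixed. Since $\bbD$ is additive and $\xi$ is natural, a direct sum of solutions of \eqref{eq:fixed} is again a solution. Thus every tilting object $X$ is fixed, and we choose any $\Phi_X$ satisfying \eqref{eq:fixed}.

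For a morphism $u \colon X \to Y$ of tilting objects, put
\[
u^* = \Phi_X\, \bbD(u)\, \Phi_Y^{-1} \colon Y \to X .
\]
This operation is $K$-linear and reverses composition. By \eqref{eq:fixed} and the naturality of $\xi$,
\[
u^{**} = \Phi_Y\, \bbD(\Phi_Y)^{-1}\, \bbD^2(u)\, \bbD(\Phi_X)\, \Phi_X^{-1} = \xi_Y^{-1}\, \bbD^2(u)\, \xi_X = u .
\]
On $\End(T)$, for $T$ tilting, $*$ is the \emph{anti-involution induced by} $\bbD$.

\begin{thm}\label{thm:cellular}
Let $\bbD$ be a standard duality, let $T$ be a tilting object, and let $(\hat g_i^\lambda)$ be any $\nabla$-frame of $T$. Then the morphisms $\hat f_i^\lambda = (\hat g_i^\lambda)^*$ form a $\Delta$-frame of $T$, and the $c_{ij}^\lambda = \hat g_i^\lambda (\hat g_j^\lambda)^*$ form a cellular basis of $\End(T)$ for the anti-involution induced by $\bbD$.
\end{thm}

\begin{proof}
Choose an isomorphism $\theta \colon \bbD(\Delta(\lambda)) \to \nabla(\lambda)$. Then $\theta\, \bbD(\iota^\lambda)\, \Phi_{T(\lambda)}^{-1}$ is an epimorphism $T(\lambda) \to \nabla(\lambda)$. The space $\Hom(T(\lambda),\nabla(\lambda))$ is one-dimensional: since $\Hom(\Coker \iota^\lambda,\nabla(\lambda)) = 0$ by Lemma \ref{lem:basic}(1), it embeds in $\Hom(\Delta(\lambda),\nabla(\lambda))$. After rescaling $\theta$, we may therefore assume that this epimorphism is $\pi^\lambda$. Then
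\[
\pi^\lambda \hat f_i^\lambda = \theta\, \bbD(\iota^\lambda)\, \bbD(\hat g_i^\lambda)\, \Phi_T^{-1} = \theta\, \bbD(g_i^\lambda)\, \Phi_T^{-1} .
\]
As $\bbD$ is $K$-linear and fully faithful, these morphisms form a basis of $\Hom(T,\nabla(\lambda))$. So $(\hat f_i^\lambda)$ is a $\Delta$-frame with $\cJ^\lambda = \cI^\lambda$, and the $c_{ij}^\lambda$ form a standard basis by Theorem \ref{thm:standard}. Finally,
\[
(c_{ij}^\lambda)^* = (\hat g_j^\lambda)^{**} (\hat g_i^\lambda)^* = \hat g_j^\lambda (\hat g_i^\lambda)^* = c_{ji}^\lambda . \qedhere
\]
\end{proof}

\end{document}
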